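\documentclass[12pt]{llncs}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,xspace,tikz}
\let\oldendproof\endproof
\renewcommand\endproof{\hfill\qed\oldendproof}

\newcommand{\PLS}{\ensuremath{\mathtt{PLS}}\xspace}
\newcommand{\NP}{\ensuremath{\mathtt{NP}}\xspace}
\newcommand{\ns}{\textnormal{\textsc{NashStable}}\xspace}
\newcommand{\qf}{\textnormal{\textsc{QuadFlip}}\xspace}
\newcommand{\lmc}{\textnormal{\textsc{LocalMaxCut}}\xspace}
\newcommand{\iter}{\textnormal{\textsc{Iter}}\xspace}

\title{Computing stable outcomes in planar hedonic games and planar Hopfield networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that finding a Nash-stable outcome of a symmetric additively-separable hedonic game is \PLS-complete on planar graphs of bounded degree. We prove the same for finding a single-flip local optimum of a quadratic function of Boolean variables, that is, a stable state of a Hopfield network or of an Ising model with external fields. Together with known algorithms, this classifies both problems on every minor-closed class of graphs: they are solvable in polynomial time if the class has bounded treewidth, and \PLS-complete otherwise. We also show that local max-cut, which is easy on planar graphs, is \PLS-complete on graphs that become planar when one node is deleted. The main tool is a planar gadget that verifies a witness under very large weights, yet can be erased and reloaded by improving moves of very small gain.
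\end{abstract}

\section{Introduction}

In a hedonic game the players split into coalitions, and each player judges the result by her own coalition alone~\cite{DG80}. If preferences are symmetric and additively separable, the game is described by a weighted graph and always has a Nash-stable outcome~\cite{BJ02}. Gairing and Savani~\cite{GS15} proved that finding one is \PLS-complete, and they ended their paper by proposing to restrict the degree of the graph. The problem has since been shown to be hard for maximum degree seven and easy for bounded treewidth~\cite{HKMO19}. This paper determines its complexity on planar graphs, and thereby on all minor-closed classes.

There is reason to hope that the planar case is easy. The standard hardness proof starts from local max-cut, and in a planar graph even a maximum cut can be found in polynomial time~\cite{Had75}. Moreover, the usual way of making a hardness proof planar does not apply. A crossover gadget for an \NP-hardness proof only needs the right optimal states. In local search, single moves must also lead from one such state to the next, and no other state may be a trap. This must remain true when the weights of the two crossing edges differ by an exponential factor. We show that planar instances are nevertheless as hard as general ones.

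\subsection{The model}

A \emph{game} is an undirected graph with integer edge weights, whose nodes are the players. An \emph{outcome} partitions the players into coalitions. The \emph{utility} of a player is the total weight of her edges to members of her coalition. An outcome is \emph{Nash stable} if no player can increase her utility by joining another coalition or by going alone. In particular, no utility is negative in such an outcome. The number of coalitions is unrestricted, and coalitions need not be connected.

\subsection{An example}

Let players $u$ and $v$ be joined by an edge of weight $-3$. Join $u$ to a player $a$, and $v$ to a player $b$, by edges of weight $2$. Suppose that the rest of the game keeps $a$ and $b$ in one coalition $A$, and write $u=1$ for $u\in A$ and $v=1$ for $v\in A$. Then $u$ and $v$ locally maximize $2u+2v-3uv$. If $a$ and $b$ are in different coalitions, both players get utility $2$ and the interaction disappears.

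In a general graph one simply takes $a=b$ to be a supernode adjacent to everybody. In a planar graph, membership in $A$ has to be passed from face to face by players who are themselves free to enter and leave $A$.

\subsection{Local search and the complexity class \PLS}

The class \PLS~\cite{JPY88} consists of the local search problems in which one can find an initial solution, evaluate a solution, and find a better neighbour if there is one, all in polynomial time. The task is to output any solution without a better neighbour. A reduction maps instances forward and maps every local optimum back to a local optimum, both in polynomial time. Weights are written in binary throughout. With polynomially bounded weights, the problems we classify are solved by repeated improvement.

\subsection{Computational problems}

\ns asks for a Nash-stable outcome of a game. It lies in \PLS, since each improving move increases the total weight inside coalitions.

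An instance of \qf is a multilinear integer polynomial of degree at most two in Boolean variables. The task is to find an assignment whose value cannot be increased by flipping one variable. The \emph{graph} of the instance has an edge for each quadratic monomial. On the same graph, the solutions can be read as the stable states of a Hopfield network with thresholds, the single-spin-flip minima of an Ising model with external fields, or the pure Nash equilibria of a network coordination game with two strategies per player.

\lmc asks for a cut in a graph with positive weights that cannot be improved by moving one node.

We reduce from \iter, which is \PLS-complete~\cite{Mor01} (see also~\cite{FGHS23}). Order $\{0,1\}^n$ lexicographically. An instance is a circuit $S:\{0,1\}^n\to\{0,1\}^n$ with $S(0^n)>0^n$. Call $\xi$ \emph{active} if $S(\xi)>\xi$. The task is to find an active $\xi$ such that $S(\xi)$ is not active. (The formulation in~\cite{FGHS23} accepts any $\xi$ with $S(\xi)<\xi$ or with $S(S(\xi))=S(\xi)>\xi$. If $\xi$ solves our version, then $\xi$ or $S(\xi)$ solves that one.)

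\subsection{Our results}

We show that \qf (Theorem~\ref{t:qf}) and \ns (Theorem~\ref{t:ns}) are \PLS-complete on planar graphs of bounded degree. A dichotomy for minor-closed classes follows (Theorem~\ref{t:minor}). Unless all of \PLS is solvable in polynomial time, bounded treewidth is the only source of tractability in such classes. Along the way we show that \lmc is \PLS-complete on \emph{apex graphs}, which become planar after the deletion of one node (Theorem~\ref{t:apex}). Figure~\ref{f:table} gives an overview.

\begin{figure}[ht]
\centering
\begin{tabular}{|l||c|c|c|}
\hline
 & bounded treewidth & planar & apex\\
\hline\hline
\ns & P~\cite{HKMO19} & \PLS-complete & \PLS-complete\\
 & & Theorem~\ref{t:ns} & Theorem~\ref{t:ns}\\
\hline
\qf & P~\cite{BB72} & \PLS-complete & \PLS-complete\\
 & & Theorem~\ref{t:qf} & Theorem~\ref{t:qf}\\
\hline
\lmc & P~\cite{BB72} & P~\cite{Had75} & \PLS-complete\\
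 & & & Theorem~\ref{t:apex}\\
\hline
\end{tabular}
\caption{Complexity of the three problems on three classes of graphs.}
\label{f:table}
\end{figure}

\subsection{Related work}

The closest work is that of Hanaka, Kiya, Maei and Ono~\cite{HKMO19}. Besides the result for degree seven, they solve \ns in time $k^{O(k)}n$ given a tree decomposition of width $k$. Treewidth is studied for more general preferences in~\cite{Pet16,HL22}. Maximizing welfare is \NP-hard on planar graphs~\cite{VPJ12,BKKZ13}, and so is finding a ground state of a planar Ising model with fields~\cite{Bar82}. These two results concern global optima and do not imply that local optima are hard to find. We know of no earlier \PLS-hardness result for either of our problems on planar graphs.

Sch\"affer and Yannakakis~\cite{SY91}, building on Krentel~\cite{Kre89}, proved that \lmc and the Hopfield problem are \PLS-complete on general graphs. \lmc is easy for degree three~\cite{Pol95} and hard for degree five~\cite{ET11}. The length of improving sequences is a separate question, since it can be exponential already for pathwidth three~\cite{KV26}.

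We borrow several ideas. Circuits with decreasing weights, and the alternation between resetting and evaluating a circuit, come from~\cite{Kre89,SY91}. Light circuits that look at some nodes and bias others come from~\cite{MT10,ET11,GS15}. We draw such circuits with the exclusive-or crossover~\cite{McC81}. Crossing constraints in a way that allows one change at a time is in the spirit of the constraint logic of Hearn and Demaine~\cite{HD05}, where moves need not be improving. Replacing a supernode by a chain of players, each of whom follows the previous one, is taken from~\cite{HKMO19}.

\subsection{Outline of the paper}

Section~\ref{s:rules} sets up a language for our constructions. Section~\ref{s:qf} contains the planar reduction from \iter. Section~\ref{s:open} modifies it so that a coalition will be able to reach every node, and treats \lmc. Section~\ref{s:ns} builds the planar game. Section~\ref{s:minor} derives the dichotomy, and Section~\ref{s:conc} lists open problems.

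\section{Networks and rule systems}
\label{s:rules}

A \emph{node} is a Boolean variable, and we use the same letter for the node and its value. A \emph{state} assigns a value to each node. We write $\sigma_u=2u-1$, and $[u=v]=2uv-u-v+1$ for the indicator of equality.

\begin{definition}
A \emph{network} consists of nodes, a multilinear integer polynomial $Q$ of degree at most two in these nodes, and \emph{arcs} $u\to v$ with nonzero integer weights $w_{uv}$. The quadratic monomials of $Q$ are its \emph{edges}. The \emph{gain} of $v$ in a state is
\[
(\text{change of $Q$ when $v$ flips})\;-\;\sigma_v\sum_{u\to v}w_{uv}\sigma_u\;-\;\sum_{v\to u}|w_{vu}|.
\]
A state is \emph{stable} if no gain is positive.
\end{definition}

Thus an arc of positive weight pulls its head towards the value of its tail, and an arc of negative weight pushes it away. The tail pays the absolute weight whenever it flips. Drawings and degrees of networks refer to edges and arcs together. We \emph{complement} a node $v$ by substituting $1-v$ for it and negating the weights of its arcs. This changes no gain.

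\begin{lemma}\label{l:undirected}
Every local optimum of $Q+\sum_{u\to v}w_{uv}[u=v]$ is a stable state.
\end{lemma}
\begin{proof}
Flipping $v$ changes $w_{uv}[u=v]$ by $-\sigma_vw_{uv}\sigma_u$, and flipping $u$ changes it by at least $-|w_{uv}|$. So a flip increases the polynomial by at least its gain.
\end{proof}

We specify networks by lists of rules, in order of decreasing importance.

\begin{definition}
A \emph{rule system} is a set of nodes with an ordered list of \emph{rules}. Each node $v$ has exactly one target and at most one constraint in the list.
\begin{itemize}
\item The \emph{target} of $v$ is a function of other nodes, its \emph{sources}. It is a constant, a literal, a conjunction or disjunction of two literals, or of the form $a\wedge(b\vee c)$. The targets of the sources precede the target of $v$.
\item The \emph{constraint} of $v$ either says that $v$ is at most each of up to three literals, or it is a \emph{triangle} $T(a,b;c)$ with $v\in\{a,b,c\}$. The triangle forbids the values $(1,1;0)$ and $(0,0;1)$. No rule before the constraint of $v$ involves $v$.
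\end{itemize}
A state is \emph{feasible} if it satisfies all constraints. In such a state, $v$ is \emph{held} if flipping $v$ violates a constraint that precedes the target of $v$. A feasible state is \emph{settled} if every node equals its target or is held.
\end{definition}

The \emph{network of a rule system} is defined as follows. The last rule gets weight $100$, and every other rule gets $100$ times the weight of the next one. A constraint of weight $\lambda$ adds to $Q$ the term
\[
-\lambda\sum_i v(1-\ell_i)\quad\text{for } v\le \ell_1,\dots,\ell_k,
\qquad
-\lambda\big(c(1-a-b)+ab\big)\quad\text{for } T(a,b;c).
\]
This term is $0$ if the constraint holds and at most $-\lambda$ otherwise.

Each target is $1$ exactly when some expression $\theta+\sum_u w_u\sigma_u$ in its sources is positive, where the expression takes odd values and $|\theta|+\sum_u|w_u|\le5$. Indeed, up to the signs of literals we may use $\pm1$, $\sigma_a$, $\sigma_a+\sigma_b\mp1$ and $2\sigma_a+\sigma_b+\sigma_c-1$. If the target of $v$ has weight $\lambda$, we add $\lambda\theta v$ to $Q$ and introduce arcs $u\to v$ of weight $\lambda w_u$.

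A rule of weight $\lambda$ contributes at most $5\lambda$ in absolute value to any gain. All later rules together therefore contribute less than $\lambda/10$.

\begin{lemma}\label{l:settled}
Every stable state of the network of a rule system is settled.
\end{lemma}
\begin{proof}
Suppose that the constraint of $v$, of weight $\lambda$, is violated. Flipping $v$ satisfies it and affects no earlier rule, so the gain exceeds $\lambda-\lambda/10$. Hence a stable state is feasible.

Now suppose that $v$ differs from its target, of weight $\lambda$, and is not held. Flipping $v$ keeps the earlier constraints satisfied, and no earlier target involves $v$. Again the gain exceeds $\lambda-\lambda/10$.
\end{proof}

In a feasible state, we say that $v$ \emph{can rise} if setting $v=1$ leaves the state feasible, and \emph{can fall} if setting $v=0$ does. We will constantly use the following fact. In a settled state, a node that has target $1$ and can rise equals $1$, and a node that has target $0$ and can fall equals $0$.

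\section{Key technical result: planar \qf is \PLS-complete}
\label{s:qf}

\begin{theorem}\label{t:qf}
\qf is \PLS-complete on planar graphs of bounded degree.
\end{theorem}

By Lemmas~\ref{l:undirected} and~\ref{l:settled}, it suffices to prove the following.

\begin{proposition}\label{p:system}
From an instance of \iter one can construct in polynomial time a rule system whose network is planar and has bounded degree, and in which every settled state displays a solution on $n$ designated nodes.
\end{proposition}

We use one \emph{verifier} for each bit position $j$. It accepts an active string that keeps the first $j-1$ bits of the current string and has a $1$ in position $j$. A circuit of small weight proposes the successor of the final string to all verifiers. If a verifier is occupied by a rejected string other than the proposal, this circuit erases it. We first describe the four types of components and then analyse the settled states.

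\paragraph{Type 1: Buses.}
A \emph{bus} is a Boolean circuit drawn in a strip, as a sequence of rows of bits. Each gate is a node with a target and no constraint, and the targets are listed row by row. From one row to the next we may copy, drop or negate a bit, or combine two neighbouring bits.

The exclusive-or of neighbours $a,b$ needs no crossing: compute $c=a\wedge b$ between them, and then $(a\wedge\neg c)\vee(b\wedge\neg c)$. To exchange $a$ and $b$, compute $c=a\oplus b$ between them, and then $a\oplus c$ and $c\oplus b$. So a bus can evaluate any circuit with polynomial overhead, bounded degree and no crossings.

A bus \emph{reads} a node that lies beside it, on either side, by copying that node to the end of the current row. It \emph{offers} a bit by placing a copy at the border of the strip, where other rules can use it. The target of a bus node will always precede every constraint that involves the node. Hence bus nodes are never held, and buses compute correctly in every settled state.

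\paragraph{Type 2: Cells.}
A \emph{cell} lets a constrained wire run from top to bottom while a \emph{mode} bit $f$ crosses it from right to left. Mode $1$ means ``evaluate'' and mode $0$ means ``erase''. The nine nodes of a cell and their rules are given in Figure~\ref{f:cell}. The wire enters at $x$ and leaves at $o$, and the mode leaves at $s_3$.

\begin{figure}[ht]
\centering
\begin{minipage}{0.55\textwidth}
\centering\small
\begin{tabular}{|c|c|l|l|}
\hline
node & position & constraint & target\\
\hline\hline
$x$   & $(2,5)$ & see Type 3 & $f$\\
$g$   & $(3,4)$ & none & $f\wedge(x\vee s_2)$\\
$s_1$ & $(4,3)$ & none & $f$\\
$s_3$ & $(0,3)$ & $T(g,s_3;x)$ & $\neg s_2\vee x$\\
$s_2$ & $(2,3)$ & $T(s_1,s_2;g)$ & $\neg s_1\vee t$\\
$t$   & $(4,2)$ & $t\le s_1$ & $f\wedge x$\\
$r$   & $(2,2)$ & $r\le s_2$ & $t$\\
$y$   & $(2,1)$ & $y\le t,r,s_3$ & $f$\\
$o$   & $(2,0)$ & $o\le y$ & $f$\\
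\hline
\end{tabular}
\end{minipage}\hfill
\begin{minipage}{0.44\textwidth}
\centering
\begin{tikzpicture}[scale=0.95,v/.style={circle,draw,inner sep=0pt,minimum size=4.5mm,font=\scriptsize}]
\node[v](x) at (2,5){$x$}; \node[v](g) at (3,4){$g$};
\node[v](s1) at (4,3){$s_1$}; \node[v](s2) at (2,3){$s_2$};
\node[v](s3) at (0,3){$s_3$}; \node[v](t) at (4,2){$t$};
\node[v](r) at (2,2){$r$}; \node[v](y) at (2,1){$y$};
\node[v](o) at (2,0){$o$};
\draw[thick] (x)--(g)--(s3)--(x) (g)--(s1)--(s2)--(g)
 (s1)--(t)--(y) (s2)--(r)--(y) (s3)--(y)--(o);
\draw (5,-0.3) rectangle (5.6,5.6);
\node[rotate=-90] at (5.3,2.6){\scriptsize local bus};
\begin{scope}[->,densely dashed]
\draw (x) to[bend left=20] (g); \draw (x) to[bend right=20] (s3);
\draw (s2) to[bend left=15] (g); \draw (s1) to[bend left=13] (s2);
\draw (s2)--(s3); \draw (t)--(s2); \draw (t)--(r);
\draw (5,5.3)--(x); \draw (x)--(5,4.8); \draw (5,4)--(g);
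\draw (5,3)--(s1); \draw (5,2)--(t); \draw (5,1)--(y); \draw (5,0)--(o);
\end{scope}
\end{tikzpicture}
\end{minipage}
\caption{A cell. Edges are solid and arcs are dashed.}
\label{f:cell}
\end{figure}

A \emph{local bus} of constant size runs down the right side of the cell. It reads $f$, offers $f$ to $x$, and reads $x$. It then offers $f$, $f$, $f\wedge x$, $f$, $f$ to $g,s_1,t,y,o$, respectively. In particular, $t$ has a single source. All other sources are joined directly. An arc parallel to a side of a triangle is drawn just outside that triangle. With the given positions there are no crossings, and $s_3$ is accessible from the left.

The constraints are listed in the order of the table. The targets are listed in this order: the local bus up to its first offer, $x$, the rest of the local bus, and then $s_1,t,r,s_2,g,s_3,y,o$.

\paragraph{Type 3: Verifiers.}
A \emph{rail circuit} is a sequence of rows, each a list of wires, where each wire carries a Boolean function of the input bits. Two wires are \emph{exclusive} if no input makes both true. The first row contains the pair $a,\neg a$ for each input bit $a$, in order. Every further row arises from the previous one by one operation, while all other wires are continued. The operations are:
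\begin{itemize}
\item delete or duplicate a wire;
\item replace two neighbours by their conjunction;
\item replace two exclusive neighbours by their disjunction;
\item swap two exclusive neighbours.
\end{itemize}

\begin{lemma}\label{l:rail}
Any Boolean circuit can be converted in polynomial time into a rail circuit whose last row lists its outputs.
\end{lemma}
\begin{proof}
Write $\bar a$ for $\neg a$, and represent each bit by the pair $(a,\bar a)$. A pair is copied by duplicating both wires and swapping the middle two. It remains to exchange two neighbouring pairs and to compute their NOR.

Duplication and conjunction turn $(a,\bar a,c)$ into $(a,a,\bar a,\bar ac,c)$. The second $a$ can be swapped past $\bar a$ and $\bar ac$, and one more conjunction gives $(a,\bar a,\bar ac,ac)$. Given $(a,\bar a,b,\bar b)$, do this with $c=b$. Then swap $\bar b$ to the left of $ab$ and $\bar ab$, repeat with $c=\bar b$, and delete $a$ and $\bar a$. We obtain the four minterms of $a$ and $b$, which are pairwise exclusive.

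Any list of nonzero functions of two bits is now available. Duplicate each minterm as often as needed, sort the copies into one group per function, and take the disjunction of each group. The sorting never has to swap two copies of the same minterm. We apply this to the lists $(b,\bar b,a,\bar a)$ and $(\bar a\bar b,a\vee b)$.
\end{proof}

The \emph{verifier} of a rail circuit has one \emph{input node} per input bit, placed along the top, and one cell for each wire of each row. The constraint of the node $x$ of a cell depends on how its wire arises. Below, $a$ and $b$ are the nodes $o$ of the relevant cells in the previous row, with $a$ to the left of $b$.
\begin{itemize}
\item In the first row, $x$ is at most the corresponding literal of an input node.
\item For a continued or duplicated wire, $x\le a$.
\item For a conjunction, $x\le a,b$. For a disjunction, $T(a,b;x)$.
\item For a swap we add a node $m$ with constraint $T(a,b;m)$. The left cell gets $x\le m,\neg a$, and the right cell gets $x\le m,\neg b$. The target of $m$ is the node $s_3$ of the right cell.
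\end{itemize}
A swap is drawn as three empty triangles around $m$. The arc into $m$ arrives from below, between the two cells.

The rightmost cell of each row reads its mode from outside the verifier. Every other cell reads its mode from the node $s_3$ of its right neighbour. The nodes $o$ of the last row are the \emph{outputs}, and their target is changed to the constant $1$. Constraints are listed row by row from the top, and $m$ comes first in its row.

\paragraph{Type 4: The Main Bus.}
For $j=1,\dots,n$ and $\xi,\zeta\in\{0,1\}^n$, let
\[
F_j(\xi,\zeta)=\begin{cases}
\zeta&\text{if $\zeta$ is active, $\zeta_j=1$, and $\zeta_i=\xi_i$ for all $i<j$,}\\
0^n&\text{otherwise.}
\end{cases}
\]
Let $V_j$ be the verifier of a rail circuit for $F_j$, with the inputs $\xi$ to the left of the inputs $\zeta$. Start at the middle of its top side. Going counterclockwise, we meet the inputs $\xi$ and then the outputs. Going clockwise, we meet the inputs $\zeta$ and then the places where the rows read their modes. Arrange $V_1,\dots,V_n$ in a column from top to bottom.

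The \emph{main bus} first descends on the left of the column, following the counterclockwise part of each boundary. It starts with $\xi^0=0^n$. At $V_j$ it offers $\xi^{j-1}$, and the offered nodes serve as the input nodes $\xi$. It then reads the output string $o^j$ and sets
\[
\xi^j=o^j\ \text{ if } o^j\ne0^n,\qquad \xi^j=\xi^{j-1}\ \text{ otherwise.}
\]
Below the column it computes $\tau=S(\xi^n)$.

The bus then climbs up on the far right, turns inwards, and descends again along the clockwise parts. This route is a spiral and has no crossing. At $V_j$ the bus offers the bits of $\tau$ as the targets of the remaining input nodes $\zeta^j$, which have no constraints of their own. It reads each of these nodes just after the offer. Finally it offers to every row of $V_j$ the mode
\begin{equation}\label{e:mode}
f^j=0\ \text{ if $o^j=0^n$ and $\zeta^j\ne\tau$,}\qquad f^j=1\ \text{ otherwise.}
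\end{equation}

The complete list of rules is as follows.
\begin{enumerate}
\item For $j=1,\dots,n$: the targets of the main bus up to the offer of $\xi^{j-1}$, then the constraints of $V_j$, then the targets of its outputs.
\item The remaining targets of the main bus. The target of $\zeta^j_i$ is placed between the offer to that node and the reading of it.
\item The remaining targets of the verifiers. In each row the cells are taken from right to left, followed by $m$ if present.
\end{enumerate}
This is a rule system of polynomial size. Its network has bounded degree and has been drawn without crossings.

We turn to the analysis. The \emph{value} of a wire is the value of its function on the current state of the input nodes.

\begin{lemma}\label{l:sound}
The following hold in every feasible state.
\begin{itemize}
\item[(a)] In each cell $o\le y\le x$, and $x=1$ only if the wire is true.
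\item[(b)] If $y=1$ in a cell, then $o$ can rise.
\item[(c)] Setting a node $x$ or $m$ to $0$ does not violate the constraint of that node.
\end{itemize}
\end{lemma}
\begin{proof}
If $y=1$, then $s_1=s_2=s_3=1$, and the two triangles give $g=1$ and $x=1$. The rest of (a) follows by induction over the rows. At a swap, for instance, $x=1$ in the left cell implies $m=1$ and $a=0$, and hence $b=1$.

By (a), the nodes $a$ and $b$ of a disjunction or swap are never both $1$. This gives (c).

For (b), raising $o$ could only violate a constraint of a disjunction or swap. Say $o=a$; the case $o=b$ is symmetric. The wire of $a$ is true, so the wire of $b$ is false. Hence $b=0$, and the triangle allows $a=1$. The node $x$ that is bounded by $\neg a$ continues the false wire, so it is $0$.
\end{proof}

\begin{lemma}\label{l:cell}
In every settled state, a cell with mode $f$ satisfies the following.
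\begin{itemize}
\item[(a)] If $f=1$, then $s_3=1$ and $o=x$.
\item[(b)] If $f=0$ and $o=0$, then $s_3=x=0$.
\end{itemize}
\end{lemma}
\begin{proof}
If $x=1$, then $s_3$ has target $1$ and can rise. So in either mode
\begin{equation}\label{e:xs}
x=1\ \Longrightarrow\ s_3=1.
\end{equation}

\noindent\underline{$f=1$ and $x=1$:}
If $s_2=0$, then $s_1$ can rise and so $s_1=1$. Thus $s_1\vee s_2=1$. Now $g$ has target $1$ and can rise, so $g=1$. After this, each of $s_1,t,s_2,r,y,o$ in turn has target $1$ and can rise, where we use Lemma~\ref{l:sound}(b) for $o$. So $o=1$.

\smallskip\noindent\underline{$f=1$ and $x=0$:}
Here $y=o=0$. Then $t$ and $r$ in turn have target $0$ and can fall, so both are $0$. Suppose that $s_2=1$. Then $s_3$ has target $0$ and can fall, so $s_3=0$. Next, $g$ has target $1$ and can rise, and then so does $s_1$. With $g=s_1=1$, the node $s_2$ has target $0$ and can fall, a contradiction. Hence $s_2=0$. Now $g$ has target $0$ and can fall, so $g=0$. Finally, $s_3$ has target $1$ and can rise, so $s_3=1$.

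\smallskip\noindent\underline{$f=0$ and $o=0$:}
The nodes $y,t,r$ in turn have target $0$ and can fall, so all are $0$. Suppose that $g=1$. Its target is $0$, and by~\eqref{e:xs} lowering it respects $T(g,s_3;x)$. So it is held by the other triangle, which means $s_1=s_2=1$. But then $s_1$ has target $0$ and can fall, a contradiction. Hence $g=0$. It follows that $s_1$ can fall, so $s_1=0$. Then $s_2$ has target $1$ and can rise, so $s_2=1$. By $g=0$ and Lemma~\ref{l:sound}(c), $x$ can fall, so $x=0$. Finally, $s_3$ has target $0$ and can fall.
\end{proof}

\begin{lemma}\label{l:verifier}
In every settled state, and for every $j$, we have $o^j=F_j(\xi^{j-1},\zeta^j)$. Moreover, if $o^j=0^n$, then $\zeta^j=\tau$.
\end{lemma}
\begin{proof}
Suppose first that $f^j=0$. By~\eqref{e:mode}, $o^j=0^n$ and $\zeta^j\neq\tau$. We show that all nodes $x$, $s_3$ and $m$ of $V_j$ are $0$. We take the rows from the bottom up, and the cells of a row from right to left.

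The current cell has mode $0$, read either from the main bus or from the previous cell. In the last row its node $o$ is $0$ by assumption. In any other row, $o$ has target $0$ and can fall, because the nodes $x$ and $m$ of the row below are $0$. Lemma~\ref{l:cell}(b) now gives $s_3=x=0$. When a row is finished, its node $m$ has target $0$ and can fall by Lemma~\ref{l:sound}(c). This completes the induction.

All nodes $x$ of the first row are therefore $0$. So no node of $\zeta^j$ is held, and $\zeta^j=\tau$, a contradiction. Thus $f^j=1$, and~\eqref{e:mode} gives the second claim.

Applying Lemma~\ref{l:cell}(a) from right to left shows that every cell has mode $1$ and satisfies $s_3=1$ and $o=x$. We show from the top down that $x$ equals the value of its wire. For false wires this is Lemma~\ref{l:sound}(a), so let the wire be true. If it comes from a swap, then $a\vee b=1$ by induction. In that case $m$ has target $1$ and can rise, so $m=1$. In every case $x=1$ now satisfies the constraint of $x$. It also satisfies $T(g,s_3;x)$, since $s_3=1$. So $x$ can rise, and $x=1$. Applied to the last row, this proves the first claim.
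\end{proof}

\begin{proof}[of Proposition~\ref{p:system}]
We show that $\xi^n$ solves the \iter instance in every settled state. By Lemma~\ref{l:verifier} and induction, each $\xi^j$ is active and agrees with $\xi^{j-1}$ in the first $j-1$ bits. Hence $\xi^n$ is active, and it agrees with each $\xi^j$ in the first $j$ bits.

Suppose that $\tau=S(\xi^n)$ is active. Let $j$ be the first position in which $\tau$ and $\xi^n$ differ. Since $\tau>\xi^n$, we have $\tau_j=1$ and $\xi^j_j=\xi^n_j=0$. Every nonzero value of $F_j$ has a $1$ in position $j$, so $o^j=0^n$. Lemma~\ref{l:verifier} gives $\zeta^j=\tau$ and $F_j(\xi^{j-1},\tau)=0^n$. But $\tau$ is active, has $\tau_j=1$, and agrees with $\xi^{j-1}$ in the first $j-1$ bits. So $F_j(\xi^{j-1},\tau)=\tau\ne0^n$, a contradiction.
\end{proof}

\section{Open networks and local max-cut}
\label{s:open}

In Section~\ref{s:ns} a coalition will be able to cross arcs, but not edges. We therefore remove all cycles of edges that enclose anything. Call a network \emph{open} if it is drawn without crossings and no cycle of edges has a node or an arc in its interior. Call it \emph{negative} if all quadratic coefficients of $Q$ are negative.

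\begin{proposition}\label{p:open}
From an instance of \iter one can construct in polynomial time an open negative network of bounded degree, each of whose stable states yields a solution.
\end{proposition}

We call the nodes $t$, $r$ and $o$ of all cells \emph{relays}. A relay $v$ has the following properties.
\begin{itemize}
\item Its constraint is $v\le u$ for a node $u$ that is not a relay.
\item It can rise in every feasible state with $u=1$. This is clear for $t$ and $r$, and is Lemma~\ref{l:sound}(b) for $o$.
\item All constraints that involve $v$ precede its target.
\end{itemize}

We replace each relay constraint $v\le u$ by a \emph{link} with new nodes $p,q,c$. When weights are assigned, the link occupies five consecutive places in the list, with weights $M>J>L>\mu>\nu$. It adds to $Q$ the terms
\[
-M\,p(1-u)\;-\;J\,[p=q]\;-\;L\big(q(1-u-c)+uc\big)\;-\;\mu c\;-\;\nu v .
\]
Let $\varphi$ be the total absolute weight of the arcs that leave $v$ because $v$ is a source. The link has the arcs
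\[
p\to v\ \text{ of weight } J+\varphi+2,\qquad
v\to q\ \text{ of weight } J+1,\qquad
c\to v\ \text{ of weight } -\nu .
\]
The linear term and the incoming arc that implement the target of $v$ are moved from $v$ to $p$. If $\lambda$ is the weight of this target, then $\varphi+2<\lambda\le\nu/100$.

Informally, a flip of $p$ travels through $v$ to $q$, and $u$ cannot fall until a fall of $v$ has been reported back. The node $c$ only serves to leave states with $v>u$.

\begin{lemma}\label{l:link}
Every stable state of the network with links restricts to a settled state of the rule system.
\end{lemma}
\begin{proof}
Fix a stable state and a link. The term $-\nu v$ and the arc $c\to v$ cancel in the gain of $v$ if $c=0$. If $c=1$, they add $2\nu$ to the gain of lowering $v$. We establish four facts in turn.

\emph{(i) $p\le u$.} Otherwise lowering $p$ gains at least $M-J-(J+\varphi+2)-5\lambda>0$.

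\emph{(ii) $c=q(1-u)$.} The coefficient of $c$ in $Q$ is $L(q-u)-\mu$, and $c$ pays $\nu$ for a flip. If $q=1$ and $u=0$, raising $c$ gains $L-\mu-\nu>0$. Otherwise lowering $c$ gains at least $\mu-\nu>0$.

\emph{(iii) $v\le u$.} Suppose that $v=1$ and $u=0$, so $p=0$. If $q=0$, raising $q$ gains $(J+1)+J-L>0$. So $q=1$, and hence $c=1$. Then lowering $v$ gains at least $(J+\varphi+2)-(J+1)-\varphi+2\nu-\nu/10>0$.

\emph{(iv) $q=v$ and $c=0$.} Suppose that $q\ne v$. Either $q=1$ and $c=1-u$, or $v=u=1$ and $c=0$. In both cases $1-u-c=0$, so flipping $q$ gains at least $(J+1)-J>0$. Thus $q=v\le u$, and (ii) gives $c=0$.

By (iii), the relay constraints hold. The other constraints hold as in Lemma~\ref{l:settled}. So the state is feasible.

Next we show that each relay $v$ equals its target or is held. Suppose that $v\ne p$. Apart from later constraints, the gain of $v$ is exactly $1$, so flipping $v$ violates such a constraint. The case $v=0$, $p=1$ is impossible, since then $u=1$ and $v$ can rise. Hence $v=1$, $p=0$, and $v$ is held. In particular, $p\le v$ always holds.

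Suppose instead that $v=p=q$ and that $v$ differs from its target. If $u=0$, then $v=0$ is held by its own constraint. If $u=1$, flipping $p$ gains at least $J-(J+\varphi+2)+\lambda>0$, which is impossible.

Finally, we have $p\le v=q$ and $c=0$ in each link. So a flip of $u$ that respects $v\le u$ does not change the terms of the link. The second part of the proof of Lemma~\ref{l:settled} therefore applies to all nodes of the rule system that are not relays.
\end{proof}

\begin{proof}[of Proposition~\ref{p:open}]
Draw $p,q,c$ side by side, in this order, in the place of the edge $uv$. Their edges form two empty triangles $upq$ and $uqc$, and their arcs join them to $v$. A relay has at most one incoming arc. In Figure~\ref{f:cell} this arc is next to the edge $uv$ in the cyclic order around $v$. We put $p$ on that side, so the arc can be moved to $p$ without a crossing.

The edges $s_1t$, $s_2r$ and $yo$ of every cell have now disappeared, and each node $o$ feeds at most one operation or continued wire. So every cycle of edges lies within one of the following: the triangle of a constraint $T$, the two triangles of a link, or the three triangles of a swap. None of these encloses a node or an arc. Thus the network is open.

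Each of these triangles has two positive coefficients and one negative coefficient. The product of the three signs is negative, and it stays so when nodes are complemented. Each component of the graph of edges can be built from one node by repeatedly adding a node that is adjacent either to one earlier node or to both ends of an earlier edge. We complement the new node, if necessary, to make its first edge negative. A second edge is then negative as well. The resulting network is negative, and Lemma~\ref{l:link} and Proposition~\ref{p:system} finish the proof.
\end{proof}

We can turn arcs into negative edges by \emph{subdividing} the network. Let $\Delta$ be its maximum degree, and fix a bound $\ell\ge 3$ on path lengths. First multiply $Q$ and all arc weights by an even integer $\Lambda>\ell\Delta$. Then replace each arc $u\to v$, of scaled weight $w$, by a path $u=a_0,a_1,\dots,a_k=v$ with terms
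\[
-J_i\,[a_{i-1}=a_i],\qquad J_i=|w|+k-i\qquad(1\le i\le k).
\]
Here $2\le k\le\ell$, and $k$ is odd if and only if $w<0$. For a negative network, the sum of $Q$ and all these terms has the form
\begin{equation}\label{e:P}
P=\text{const}+\sum_v h_v v-\sum_{uv}K_{uv}\,uv\qquad\text{with all }K_{uv}>0 .
\end{equation}
Let $D_v=h_v-\sum_uK_{uv}u$ be the value of $P$ at $v=1$ minus its value at $v=0$. An inner node $a_i$ of a path has $h_{a_i}=J_i+J_{i+1}$, and its two edges have $K=2J_i$ and $K=2J_{i+1}$. Since $J_i=J_{i+1}+1$,
\begin{equation}\label{e:alt}
D_{a_i}\ge1\ \text{ if } a_{i-1}=0,\qquad D_{a_i}\le-1\ \text{ if } a_{i-1}=1 .
\end{equation}
We say that $a_i$ \emph{alternates} if $a_i\ne a_{i-1}$.

\begin{lemma}\label{l:sub}
Suppose that all inner nodes alternate and that no node of the original network can increase $P$ by flipping. Then the state restricts to a stable state of the network. In particular, this holds for every local optimum of $P$.
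\end{lemma}
\begin{proof}
By the parity of $k$, flipping the head of an arc changes the terms of its path by $-\sigma_vw\sigma_u$. Flipping the tail costs $J_1<|w|+\ell$. A positive gain is at least $\Lambda$ after scaling, so the flip would increase $P$ by at least $\Lambda-\ell\Delta>0$. The last statement follows from~\eqref{e:alt}.
\end{proof}

\begin{theorem}\label{t:apex}
\lmc is \PLS-complete on apex graphs.
\end{theorem}
\begin{proof}
Subdivide the network of Proposition~\ref{p:open} with $\ell=3$. Since $-2uv=[u\ne v]-u-v$, we can write $2P=\text{const}+\sum K_{uv}[u\ne v]+\sum_v c_vv$. Take the planar graph of $P$ with weights $K_{uv}$. Add a node $z$, and call its side of the cut $0$.

If $c_v>0$, join $z$ to $v$ with weight $c_v$. If $c_v<0$, add a path $z,v',v$ with weights $|c_v|+1$ and $|c_v|$. In a locally maximal cut $v'=1$, so this path affects $v$ as the term $c_vv$ does. Hence the cut gives a local optimum of $P$, and Lemma~\ref{l:sub} applies. Deleting $z$ leaves a planar graph.
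\end{proof}

\section{Nash stability on planar graphs}
\label{s:ns}

\begin{theorem}\label{t:ns}
\ns is \PLS-complete on planar graphs of bounded degree.
\end{theorem}

We start from the network $N$ of Proposition~\ref{p:open}. The value $1$ will mean membership in one particular coalition $A$, as in the example of the introduction. The task is to spread $A$ through the plane. We first make some arcs heavy without changing their effect, and then pass $A$ across them.

\paragraph{Step 1: Rings.}
Consider only the faces of $N$ that do not lie inside a cycle of edges. Since $N$ is open, every node lies on such a face, and both sides of every arc are such faces. Moreover, one can travel between any two of them by crossing arcs only. Choose a rooted spanning tree of these faces, in which each face is separated from its parent by a chosen arc.

Multiply $Q$ and all arc weights by $2\Delta+1$, where $\Delta$ is the maximum degree of $N$. Let $u\to v$, of weight $w$, be the chosen arc between a face $F$ and its child $F'$. Replace it by a \emph{ring}, which has two new nodes $p,q$ and the following arcs and weights:
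\[
u\to p:\ |w|+2,\qquad p\to q:\ R+|w|+1,\qquad q\to p:\ -R,\qquad q\to v:\ w .
\]
The integer $R\ge10(|w|+2)$ depends on the ring and is fixed later. Draw $p\to q$ next to $F$ and $q\to p$ next to $F'$. These two arcs bound a new face $I$, which we insert into the tree between $F$ and $F'$. We call $p\to q$ the \emph{entrance} of $I$, and $q\to p$ the entrance of $F'$. Let $N'$ be the network with all rings inserted.

\begin{lemma}\label{l:ring}
Every stable state of $N'$ restricts to a stable state of $N$.
\end{lemma}
\begin{proof}
If $q\ne p$, the gain of $q$ is $(R+|w|+1)-R-|w|=1$. If $q=p\ne u$, the gain of $p$ is $(|w|+2)+R-(R+|w|+1)=1$. So $q=p=u$. The ring thus acts on $v$ as the old arc did, and it costs $u$ only $2$ more. A positive gain in the scaled network $N$ is at least $2\Delta+1$, so it would remain positive in $N'$.
\end{proof}

\paragraph{Step 2: Players and Anchors.}
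Subdivide $N'$ with $\ell=7003$, obtaining a polynomial~\eqref{e:P}. In each ring, the inner nodes on the entrance of $I$ form $200$ \emph{blocks} of $35$ nodes, and those on the entrance of $F'$ form one block. In both cases one or two more inner nodes follow, as parity requires. All other arcs become paths of length two or three. For each ring let $J=\Lambda R$. Then $J$ is even, and all numbers $J_i$ on its two entrances lie in $[J,1.1J]$.

Each variable of $P$ becomes a player, and each monomial $uv$ becomes an edge of weight $-K_{uv}$. Each such player $v$ also gets a private neighbour, her \emph{anchor}, joined to her by an edge of weight $h_v$. Step~3 modifies a few of these weights. The anchors are placed as follows.
\begin{itemize}
\item The anchors of the inner nodes of an entrance lie in the parent of the face that it enters.
\item The anchors of the nodes $p$ and $q$ of a ring lie in $F$.
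\item Any other anchor lies in any face of the tree incident to its player. This is never the face $I$ of a ring.
\end{itemize}

Each face $E$ of the tree also gets a player $\rho_E$, its \emph{receiver}. Inside $E$, draw a binary tree of players whose leaves are the anchors in $E$, and make $\rho_E$ the parent of its root. For each player of this binary tree, let the edge to her parent weigh one more than the total absolute weight of her other edges. Let $W(E)$ be the weight of the edge from the root to $\rho_E$, or $0$ if $E$ has no anchors.

\paragraph{Step 3: Contacts and Decoys.}
Let $\rho$ be the receiver of a face other than the root. Along the direction of its entrance, each block consists of
\[
\alpha,\quad\text{a \emph{section} of 16 nodes},\quad\beta,\quad\gamma,\quad\text{a section of 16 nodes}.
\]
We call $\alpha,\beta,\gamma$ the \emph{contacts}. For each block we do the following.
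\begin{itemize}
\item Join $\rho$ to $\alpha$ and to $\gamma$ with weight $J$, and to $\beta$ with weight $J/2$.
\item Give each of $\alpha$ and $\gamma$ a new player, her \emph{decoy}. Join the decoy to this contact with weight $4J$, to each node of the following section with weight $-J$, and to $\rho$ with weight $-5J$.
\item Change the weights of the anchor edges of $\alpha,\beta,\gamma$ to $h_\alpha+3J$, $h_\beta-J/2$ and $h_\gamma+3J$.
\end{itemize}
The receiver and the decoys lie on one side of the entrance, and the anchors of its inner nodes lie on the other. Each decoy lies beside its section, just after the edge from $\rho$ to its contact. These edges hide only inner nodes of the entrance from the rest of the face. So the game is planar. Its degree is bounded because the number of blocks on an entrance is bounded.

It remains to choose the numbers $R$. We work from the leaves of the tree of faces towards the root. For a ring with faces $F,I,F'$, the number $W(F')$ depends only on choices already made. We take the least $R\ge10(|w|+2)$ with $J>2W(F')$. The face $I$ has at most $37$ anchors, so
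\[
W(I)\le37\cdot2.2J+6J+74<100J .
\]
Consequently, every face $E$ whose entrance has $k$ blocks satisfies
\begin{equation}\label{e:W}
W(E)<kJ/2 .
\end{equation}
Each $J$ is at most a constant times the sum of the size of $N$, its total absolute weight, and the numbers $J$ of the rings directly below. So all weights have polynomially many bits, and the game is built in polynomial time.

\medskip
Fix a Nash-stable outcome. Let $A$ be the coalition of the receiver of the root face. For each variable $v$ of $P$, set $v=1$ if and only if $v\in A$.

Each player of a binary tree is in the coalition of her parent, since that edge outweighs all her other edges together. Hence all anchors in a face are in the coalition of its receiver.

Call a variable $v$ \emph{ordinary} if its utility as a member of $A$ is $D_v$, and all its positive edges lead into $A$. Outside $A$ such a player has utility at most $0$, and she can secure $0$ by going alone. Nash stability therefore gives $D_v\ge0$ if $v=1$, and $D_v\le0$ if $v=0$. So an ordinary variable cannot increase $P$ by flipping. By~\eqref{e:alt}, an ordinary inner node alternates.

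\begin{lemma}\label{l:pass}
Consider the entrance of a face with receiver $\rho$, and suppose that the anchors of its inner nodes are in $A$. Then $\rho\in A$, and all these inner nodes alternate.
\end{lemma}
\begin{proof}
\emph{Decoys.} No decoy is with $\rho$, since her utility would be at most $4J-5J<0$.

Among three consecutive nodes of a section, at least one is in $A$. Otherwise the middle one has utility at most $0$ and gets at least $2J-J>0$ by joining $A$. So each section has at least five nodes in $A$. A decoy in $A$ would again have utility at most $4J-5J$, and hence no decoy is in $A$.

It follows that all section nodes are ordinary and alternate. Also, no section node is with its decoy, where its utility would be negative.

\emph{The receiver.} Suppose that $\rho$ is in a coalition $B\ne A$, and consider a block. Neither $\alpha$ nor $\gamma$ is in $B$. Indeed, such a contact has utility at most $J$ in $B$. In the coalition of her decoy she gets at least $4J-2.2J>J$, because her successor on the path is not there.

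If $\alpha$ or $\gamma$ is in $A$, then the block gives $\rho$ at least $J$ in $A$ and at most $J/2$ in $B$. Suppose that neither is in $A$. The section after $\alpha$ alternates and has even length, so its last node is outside $A$. Both path neighbours of $\beta$ are then outside $A$. She gets $h_\beta-J/2\ge3J/2$ in $A$ and at most $J/2$ elsewhere, so $\beta\in A$. In this case the block gives $\rho$ exactly $J/2$ in $A$ and nothing in $B$.

Neither $A$ nor $B$ contains a decoy of this entrance. If there are $k$ blocks and the face is $E$, moving to $A$ therefore increases the utility of $\rho$ by at least $kJ/2-W(E)$. This is positive by~\eqref{e:W}, a contradiction. So $\rho\in A$.

\emph{Contacts.} The two positive edges of $\beta$ now lead into $A$ and have total weight $h_\beta$. So $\beta$ is ordinary and alternates.

Let $v\in\{\alpha,\gamma\}$. Her utility in $A$ is $4J+D_v$, and outside $A$ it is at most $4J$. If her predecessor is outside $A$, then $D_v\ge1$ by~\eqref{e:alt}, so $v\in A$. If her predecessor is in $A$, then $D_v\le-1$. The coalition of her decoy then contains none of her other neighbours and gives her exactly $4J$. So $v\notin A$.
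\end{proof}

\begin{proof}[of Theorem~\ref{t:ns}]
Apply Lemma~\ref{l:pass} along the tree of faces, starting from the root. All receivers and anchors are in $A$, and all inner nodes of entrances alternate. Every other variable of $P$ is then ordinary. So all inner nodes alternate, and no node of $N'$ can increase $P$ by flipping. Lemmas~\ref{l:sub} and~\ref{l:ring} give a stable state of $N$, and Proposition~\ref{p:open} turns it into a solution of the \iter instance.
\end{proof}

\section{Minor-closed classes}
\label{s:minor}

\begin{theorem}\label{t:minor}
Let $\mathcal G$ be a class of graphs that is closed under taking minors. If $\mathcal G$ has bounded treewidth, then \ns and \qf are solvable in polynomial time on $\mathcal G$. Otherwise both problems are \PLS-complete on $\mathcal G$.
\end{theorem}
\begin{proof}
For bounded treewidth, a tree decomposition of bounded width can be found in linear time~\cite{Bod96}. Dynamic programming then finds a global maximum of a quadratic polynomial~\cite{BB72}. It also finds an outcome of maximum welfare, which is Nash stable~\cite{HKMO19}.

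Robertson and Seymour~\cite{RS86} proved that, for every planar graph $H$, the graphs with no $H$ minor have bounded treewidth. A minor-closed class of unbounded treewidth therefore contains every planar graph, and Theorems~\ref{t:qf} and~\ref{t:ns} apply.
\end{proof}

\section{Open problems}
\label{s:conc}

Our reduction uses moves in which a player joins a coalition that contains one of her enemies. It therefore does not cover individual stability, where any member can veto such a move. That problem is \PLS-complete on general graphs~\cite{GS15}, and we leave its planar case open.

The degree bound in Theorem~\ref{t:ns} is a large constant, and we have not tried to reduce it. What is the smallest degree for which planar \ns is hard? A related question, motivated by the Ising model, is whether \qf remains \PLS-complete on the square grid.

\begin{thebibliography}{99}

\bibitem{BKKZ13} Y.~Bachrach, P.~Kohli, V.~Kolmogorov, and M.~Zadimoghaddam. Optimal coalition structure generation in cooperative graph games. In \emph{AAAI}, 2013.

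\bibitem{Bar82} F.~Barahona. On the computational complexity of Ising spin glass models. \emph{J. Phys. A}, 15, 1982.

\bibitem{BB72} U.~Bertel\`e and F.~Brioschi. \emph{Nonserial Dynamic Programming}. Academic Press, 1972.

\bibitem{Bod96} H.~L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.}, 25, 1996.

\bibitem{BJ02} A.~Bogomolnaia and M.~O. Jackson. The stability of hedonic coalition structures. \emph{Games Econ. Behav.}, 38, 2002.

\bibitem{DG80} J.~H. Dr\`eze and J.~Greenberg. Hedonic coalitions: Optimality and stability. \emph{Econometrica}, 48, 1980.

\bibitem{ET11} R.~Els\"asser and T.~Tscheuschner. Settling the complexity of local max-cut (almost) completely. In \emph{ICALP}, 2011.

\bibitem{FGHS23} J.~Fearnley, P.~W. Goldberg, A.~Hollender, and R.~Savani. The complexity of gradient descent: CLS $=$ PPAD $\cap$ PLS. \emph{J. ACM}, 70, 2023.

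\bibitem{GS15} M.~Gairing and R.~Savani. Computing stable outcomes in symmetric additively-separable hedonic games. arXiv:1509.05322, 2015.

\bibitem{Had75} F.~Hadlock. Finding a maximum cut of a planar graph in polynomial time. \emph{SIAM J. Comput.}, 4, 1975.

\bibitem{HKMO19} T.~Hanaka, H.~Kiya, Y.~Maei, and H.~Ono. Computational complexity of hedonic games on sparse graphs. arXiv:1908.11554, 2019.

\bibitem{HL22} T.~Hanaka and M.~Lampis. Hedonic games and treewidth revisited. arXiv:2202.06925, 2022.

\bibitem{HD05} R.~A. Hearn and E.~D. Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. \emph{Theoret. Comput. Sci.}, 343, 2005.

\bibitem{JPY88} D.~S. Johnson, C.~H. Papadimitriou, and M.~Yannakakis. How easy is local search? \emph{J. Comput. Syst. Sci.}, 37, 1988.

\bibitem{KV26} A.~Kaznatcheev and W.~Volgering. All ascents exponential from valued constraint graphs of pathwidth three. arXiv:2601.16156, 2026.

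\bibitem{Kre89} M.~W. Krentel. Structure in locally optimal solutions. In \emph{FOCS}, 1989.

\bibitem{McC81} W.~F. McColl. Planar crossovers. \emph{IEEE Trans. Comput.}, 30, 1981.

\bibitem{MT10} B.~Monien and T.~Tscheuschner. On the power of nodes of degree four in the local max-cut problem. In \emph{CIAC}, 2010.

\bibitem{Mor01} T.~Morioka. Classification of search problems and their definability in bounded arithmetic. Master's thesis, University of Toronto, 2001.

\bibitem{Pet16} D.~Peters. Graphical hedonic games of bounded treewidth. In \emph{AAAI}, 2016.

\bibitem{Pol95} S.~Poljak. Integer linear programs and local search for max-cut. \emph{SIAM J. Comput.}, 24, 1995.

\bibitem{RS86} N.~Robertson and P.~D. Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B}, 41, 1986.

\bibitem{SY91} A.~A. Sch\"affer and M.~Yannakakis. Simple local search problems that are hard to solve. \emph{SIAM J. Comput.}, 20, 1991.

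\bibitem{VPJ12} T.~Voice, M.~Polukarov, and N.~R. Jennings. Coalition structure generation over graphs. \emph{J. Artif. Intell. Res.}, 45, 2012.

\end{thebibliography}
\end{document}
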